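\documentclass[11pt]{amsart}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cyc}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ul}{\underline}

\title[Twistorial generalized complex structures]{Twistorial generalized complex structures on generalized twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider all generalized almost complex structures on a generalized twistor space that preserve the vertical bundle and induce the tautological structure transversally. Their integrability conditions are found in every even dimension $n\geq 4$ and for every closed twisting $3$-form. The integrable structures that admit a horizontal distribution are listed completely. They exist over all anti-self-dual Einstein four-manifolds and all real space forms, whereas the constructions known so far require Ricci-flatness or flatness. For a compact four-manifold with zero $3$-form, we prove that the component $\G_{++}$ carries an integrable structure of this kind if and only if the metric is anti-self-dual and Einstein.

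\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject Classification} 53D18, 53C28, 53C25.

\vspace{0.1cm} \noindent {\it Key words: generalized complex structures, twistor spaces, Einstein metrics}
\end{abstract}

\maketitle

\section{Introduction}

Generalized complex structures, introduced by N. Hitchin \cite{Hit} and studied systematically by M. Gualtieri \cite{Gu}, are orthogonal complex structures on $TM\oplus T^{\ast}M$ whose eigenbundles are closed under the Courant bracket. They include complex and symplectic structures. One source of further examples is the twistor method of Atiyah, Hitchin and Singer \cite{AHS}. It has been applied to manifolds with a linear connection in \cite{DM}, to hyper-K\"ahler manifolds and their generalizations in \cite{Bre,GS,RTW}, and to generalized quaternionic manifolds in \cite{Pan,Des16}.

A generalized metric on $M$ amounts to a Riemannian metric $g$ and a $2$-form $\Theta$. The linear generalized complex structures compatible with it form a bundle $\G\to M$, the generalized twistor space. This is the fibre product of two copies of the twistor space of $(M,g)$, so over an oriented manifold it has four components $\G_{\pm\pm}$. G. Deschamps \cite{Des} (for $\dim M=4$, $\Theta=0$) and J. Davidov \cite{Dav} (in general) used a connection to define a generalized almost complex structure $\J_1$ on $\G$. According to \cite{Dav}, where the integrability conditions are given for $\dim M=4k$, the form $\Theta$ must be closed. In dimension four, the metric must be anti-self-dual and Ricci flat for $\G_{++}$, and of constant curvature for $\G_{+-}$. In higher dimensions, integrability on $\G_{++}$ forces flatness. The later papers \cite{Dav20,Dav26} concern ordinary almost complex structures on $\G$.

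These restrictions depend on the chosen connection and on the requirement that $\J_1$ be of complex type on the fibres. Here we drop both. We call a generalized almost complex structure on $\G$ {\it twistorial} if it preserves the vertical bundle $\V$ and induces the tautological structure on $\V^{\perp}/\V$. We allow every even dimension $n\geq4$ and replace $d\Theta$ by an arbitrary closed $3$-form $H$. Theorem~\ref{general} shows that the integrable twistorial structures correspond to pairs of metric connections, each satisfying three explicit identities (two if $n=4$). The two systems of identities are independent of each other.

A twistorial structure is called {\it split} if it is compatible with some horizontal distribution. The structures in \cite{Des,Dav} are split. Theorem~\ref{split} lists all integrable split structures. In particular, one exists on $\G_{++}$ over {\it every} anti-self-dual Einstein four-manifold, and on all four components over {\it every} even-dimensional space form. Thus the new examples include spheres, hyperbolic manifolds and $\overline{\C\mathbb P}{}^2$. They differ from $\J_1$ by a vertical bivector built from the curvature. In dimension four, the list also contains solutions with $H\neq0$. As a by-product we amend \cite[Theorem 2]{Dav} in dimensions $\geq 8$.

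Theorem~\ref{compact} needs no splitting assumption. If $M$ is a compact four-manifold and $H=0$, then $\G_{++}$ admits an integrable twistorial structure exactly when $g$ is anti-self-dual and Einstein, and the structure is unique unless $g$ is flat. Both hypotheses are needed. There are complete non-Einstein examples of finite volume, and every sphere of even dimension $\geq4$ carries examples with $d\Theta\neq0$. We do not enumerate all non-split solutions of the system in Theorem~\ref{general}, and in dimensions $\geq6$ our rigidity result assumes that the Weyl tensor is harmonic.

Several ingredients have precedents. The two connections with torsion $\pm H$ come from \cite{Hit10} and are used for twistor spaces in \cite{Des16}. Weyl connections appear in a related problem in \cite{Dav20}. The connections in Theorem~\ref{general} are the components of a (complex) torsion-free generalized connection, whose non-uniqueness is discussed in \cite{GF}. The vertical bivector is an analog of the Pol\'a\v cek--Siegel field of generalized Cartan geometry \cite{PS,HHO}, and the use of curvature to obtain symplectic forms on twistor spaces goes back to \cite{Rez}.

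Section 2 fixes the notation. Twistorial structures are defined in Section 3, and the bracket computations are carried out in Section 4. Section 5 contains the integrability conditions and the list of split structures. Compact manifolds are treated in Section 6, and non-split examples in Section 7.

\section{Preliminaries}

\noindent{\it Convention}. The manifold $M$ is connected, oriented and of dimension $n=2m\geq4$, and $H$ is a closed real $3$-form on it. All tensors are extended complex-linearly.

\subsection{The twisted bracket and generalized metrics}

On $TM\oplus T^{\ast}M$ we use the metric $\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X)$ and the Dorfman bracket
$$
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\imath_Yd\xi+H(X,Y,\cdot).
$$
With sections acting on functions through their vector parts, we have
\begin{equation}\label{axioms}
\begin{array}{c}
[u,[v,w]]=[[u,v],w]+[v,[u,w]],\qquad [u,v]+[v,u]=d\la u,v\ra,\\[4pt]
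u\la v,w\ra=\la[u,v],w\ra+\la v,[u,w]\ra,\qquad [u,fv]=f[u,v]+(uf)v.
\end{array}
\end{equation}
On an isotropic subbundle, this bracket equals the Courant bracket and $\la[u,v],w\ra$ is a skew-symmetric tensor. A generalized almost complex structure is integrable if its $(-i)$-eigenbundle $L$ is closed under the bracket. Its {\it type} is the codimension of the projection of $L$ to $T^{\C}M$.

The map $e^{\Theta}:X+\xi\mapsto X+\xi+\imath_X\Theta$ takes the bracket with $H=d\Theta$ to the untwisted one \cite{Gu}. Hence a generalized metric $\{X+X^{\flat}+\imath_X\Theta\}$, where $X^{\flat}=g(X,\cdot)$, can be replaced by $E'=\{X+X^{\flat}\}$ at the cost of setting $H=d\Theta$. We therefore work with pairs $(g,H)$ and put $E''=\{X-X^{\flat}\}$.

\subsection{Connections}

Let $\nabla$, $R$ and $W$ be the Levi-Civita connection, curvature tensor and Weyl tensor of $g$. By a {\it metric connection} we mean $D=\nabla+A$, where $A(X,Y,Z)=g(A_XY,Z)$ is a {\it complex} tensor, skew-symmetric in $Y,Z$. We write $T(X,Y,Z)=g(T(X,Y),Z)$ for its torsion and $\cyc T$ for the cyclic sum of this tensor, so that $\cyc T=2\cyc A$. The curvature is $R^D(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, and $R^D(X,Y,Z,U)=g(R^D(X,Y)Z,U)$.

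Set $H_1=H$, $H_2=-H$ and $\nabla^r=\nabla+\frac12H_r$ for $r=1,2$. The connection $\nabla^r$ has torsion $H_r$. Since $dH=0$, the curvature tensors of these connections satisfy \cite{Bis}
\begin{equation}\label{pair}
R^1(X,Y,Z,U)=R^2(Z,U,X,Y).
\end{equation}

\subsection{Isotropic subspaces}

For $\epsilon=\pm$, let $\Z_{\epsilon}\to M$ be the bundle of $g$-orthogonal complex structures inducing $\epsilon$ times the orientation. Its fibres are complex manifolds, with complex structure $V\mapsto J\circ V$ at $J$. The spaces $P_J=\ker(J+i)\subset T^{\C}M$ are maximal isotropic, and they form a holomorphic bundle $P$ on each fibre. Every isotropic subspace of dimension $<m$ lies in some $P_J$ with $J$ of either prescribed sign.

We say that vectors form an {\it $\epsilon$-tuple} if they all lie in the same $P_J$ with $J\in\Z_{\epsilon}$. Two metric connections are {\it $\epsilon$-equivalent} if their difference vanishes on all $\epsilon$-triples.

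\begin{lemma}\label{BW}
Every holomorphic section of $P^{\ast}\otimes\Lambda^2P^{\ast}$ over the fibre of $\Z_{\epsilon}$ at $p$ is the restriction of a complex tensor in $T_p^{\ast}M\otimes\Lambda^2T_p^{\ast}M$.
\end{lemma}

\begin{proof}
The bundle is the sum of $\Lambda^3P^{\ast}$ and the Schur bundle $\mathbb S_{2,1}P^{\ast}$. Each non-zero summand is an irreducible homogeneous bundle. By the Borel--Weil theorem \cite{Bott}, its holomorphic sections form an irreducible $SO(n,\C)$-module or vanish. The restrictions of the tensors with the same symmetry form a non-zero submodule, hence exhaust it.
\end{proof}

\begin{lemma}\label{alg}
Let $n\geq6$ and fix $\epsilon$.

$(i)$ A real $3$-form vanishing on all $\epsilon$-triples is zero.

$(ii)$ If $R(Y,a,b,c)=0$ for all $Y$ and all $\epsilon$-triples $a,b,c$, then $g$ has constant curvature.
\end{lemma}

\begin{proof}
$(i)$ The form vanishes on all isotropic $3$-planes; for $m=3$ this is because conjugation changes the sign $\epsilon$. Evaluate it on $e_1\pm ie_2$, $e_3\pm ie_4$, $e_5\pm ie_6$ for orthonormal $e_1,\dots,e_6$ and sum over the signs. It follows that it vanishes on $e_1,e_3,e_5$.

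$(ii)$ Let $a,b$ span an isotropic plane. Then $W(b,a,a,b)=R(b,a,a,b)=0$. The Weyl tensors with this property form a proper submodule of an irreducible $O(n)$-module \cite[1.G]{Besse}, so $W=0$. If $h$ is the Schouten tensor, the hypothesis now gives $h(a,a)g(Y,b)=h(a,b)g(Y,a)$ for all $Y$. Hence $h(a,a)=0$ for all null $a$, so $h$ is proportional to $g$. Schur's lemma completes the proof.
\end{proof}

\section{Twistorial structures on generalized twistor spaces}

A generalized complex structure on $T_pM$ preserving $E'_p$ is a pair $(J_1,J_2)$ of orthogonal complex structures, acting on $E'_p\cong T_pM$ and $E''_p\cong T_pM$. From now on, $\pi:\G\to M$ denotes one component $\G_{\epsilon_1\epsilon_2}=\Z_{\epsilon_1}\times_M\Z_{\epsilon_2}$ of the bundle of such structures. The bracket on $\G$ is twisted by $\pi^{\ast}H$. Let $\V$ be the vertical bundle. Then
$$
\V^{\perp}=T\G\oplus\pi^{\ast}T^{\ast}M,\qquad \V^{\perp}/\V=\pi^{\ast}(TM\oplus T^{\ast}M),
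$$
and the latter bundle has a tautological complex structure.

\smallskip

\noindent{\bf Definition}. A generalized almost complex structure $\J$ on $\G$ is {\it twistorial} if it preserves $\V$ and induces the tautological structure on $\V^{\perp}/\V$. It is {\it split} if, in addition, it preserves $\mathcal H\oplus\pi^{\ast}T^{\ast}M$ for some distribution $\mathcal H$ complementary to $\V$.

\smallskip

Both notions are invariant under $e^{\pi^{\ast}\Theta}$. The four structures $\J_1,\dots,\J_4$ of \cite{Dav}, defined by any metric connections on $E'$ and $E''$, are split.

\smallskip

\noindent{\it Notation}. Tensors and connections on $M$ are pulled back to $\G$ without change of symbol. For $U\in T^{\C}\G$, set $\ul U=\pi_{\ast}U$, $U^{\flat}=g(\ul U,\pi_{\ast}\,\cdot)$ and $U^{\pm}=U\pm U^{\flat}$. Then $\la U^{\pm},V^{\pm}\ra=\pm2g(\ul U,\ul V)$ and $\la U^+,V^-\ra=0$. Let $P_1,P_2\subset\pi^{\ast}T^{\C}M$ be the bundles with fibres $P_{J_1},P_{J_2}$. For a metric connection $D$, put
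$$
\phi_r^D(U)(a,b)=g(D_Ua,b),\qquad a,b\in\Gamma(P_r).
$$

This is a $1$-form with values in $\Lambda^2P_r^{\ast}$, and $\phi^D_r(U)=0$ if and only if $D_U$ preserves $P_r$. Differentiating $J_ra=-ia$ gives $\phi_r^D(V)(a,b)=\frac i2g(V_ra,b)$ for a vertical vector $V=(V_1,V_2)$. Hence, for any $D$ and $D'$, the map $(\pi_{\ast},\phi_1^D,\phi_2^{D'})$ induces an isomorphism
\begin{equation}\label{iso}
T^{\C}\G/\V^{0,1}\cong\pi^{\ast}T^{\C}M\oplus\Lambda^2P_1^{\ast}\oplus\Lambda^2P_2^{\ast}.
\end{equation}

Given metric connections $D^r=\nabla^r+A_r$, we define
\begin{equation}\label{dist}
\begin{array}{l}
\D_1=\{U:\ \ul U\in P_1,\ \ \phi_1^{D^1}(U)=0,\ \ \phi_2^{\nabla^2}(U)=0\},\\[4pt]
\D_2=\{U:\ \ul U\in P_2,\ \ \phi_1^{\nabla^1}(U)=0,\ \ \phi_2^{D^2}(U)=0\},
\end{array}
\end{equation}
and $F(D^1,D^2)=\D_1^++\D_2^-$. This isotropic bundle determines, and is determined by, the $\epsilon_r$-equivalence classes of the connections $D^r$. The map $X+\xi\mapsto X-\xi$ changes the signs of $H$ and $\la\cdot,\cdot\ra$ and exchanges $U^+$ with $U^-$. So the computations for $r=2$ follow from those for $r=1$.

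\section{Technical lemmas}

\begin{lemma}\label{brackets}
Let $D$ be a metric connection with torsion $T$, and let $U,V$ be vector fields on $\G$. Then
\begin{enumerate}
\item[$(i)$] $[U^+,V^+]=[U,V]^++2g(D\ul U,\ul V)+(2T+H-\cyc T)(U,V,\cdot)$.
\item[$(ii)$] $[U^-,V^+]=[U,V]+(D_U\ul V+D_V\ul U)^{\flat}+T(U,\cdot,V)+T(V,\cdot,U)+H(U,V,\cdot)$.
\item[$(iii)$] $[U^-,V^+]$ lies in $\V^{\perp}$ and projects to $(\nabla^1_U\ul V)^+-(\nabla^2_V\ul U)^-$ in $\V^{\perp}/\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $1$-form part of $[U^{\pm},V^+]$ is
$$
d(g(\ul U,\ul V))+\imath_UdV^{\flat}\mp\imath_VdU^{\flat}+H(U,V,\cdot).
$$
Substituting $\ul{[U,V]}=D_U\ul V-D_V\ul U-T(U,V)$ and
$$
dU^{\flat}(V,Y)=g(D_V\ul U,\ul Y)-g(D_Y\ul U,\ul V)+T(V,Y,U)
$$
gives $(i)$ and $(ii)$. Statement $(iii)$ is $(ii)$ with $D=\nabla$.
\end{proof}

\begin{lemma}\label{mixed}
Let $\D_1,\D_2$ be complex distributions with $\pi_{\ast}\D_r=P_r$ that meet $\V^{\C}$ in the same subbundle of half its rank. Put $F_1=\D_1^+$, $F_2=\D_2^-$ and $F=F_1+F_2$. Then $[F_1,F_2]\subset F$ if and only if $\D_1,\D_2$ have the form (\ref{dist}) and, for $r=1,2$,
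\begin{equation}\tag{A}\label{A}
(\nabla^r_YA_r)(a,b,c)+R^r(Y,a,b,c)=0
\end{equation}
for all $Y\in TM$ and all $\epsilon_r$-triples $a,b,c$.
\end{lemma}

\begin{proof}
Write $\phi_r=\phi_r^{\nabla^r}$ and take $U\in\Gamma(\D_2)$, $V\in\Gamma(\D_1)$. By Lemma~\ref{brackets}\,$(iii)$, the inclusion requires $\nabla^1_U\ul V\in P_1$ and $\nabla^2_V\ul U\in P_2$. That is, $\phi_1|\D_2=0$ and $\phi_2|\D_1=0$. The distributions (\ref{dist}) have this property, so we may assume it.

By (\ref{iso}), the common vertical part is then $\V^{0,1}$. Moreover, there are sections $\alpha_r$ of $P_r^{\ast}\otimes\Lambda^2P_r^{\ast}$ such that $\phi_r=-\alpha_r\circ\pi_{\ast}$ on $\D_r$. Now $[U^-,V^+]\in F$ means that $[U,V]=V'-U'$, where $V'\in\D_1$ lifts $\nabla^1_U\ul V$ and $U'\in\D_2$ lifts $\nabla^2_V\ul U$. By (\ref{iso}), this amounts to
$$
\phi_1([U,V])+\alpha_1(\nabla^1_U\ul V)=0,\qquad \phi_2([V,U])+\alpha_2(\nabla^2_V\ul U)=0.
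$$
Put $a=\ul V$ and take $b,c\in\Gamma(P_1)$. Since $\nabla^1_U$ preserves $P_1$ and $g(\nabla^1_Vb,c)=-\alpha_1(a,b,c)$, we have
\begin{align*}
R^1(U,a,b,c)={}&-U(\alpha_1(a,b,c))+\alpha_1(a,b,\nabla^1_Uc)\\
&+\alpha_1(a,\nabla^1_Ub,c)-\phi_1([U,V])(b,c).
\end{align*}
So the first condition is equivalent to
\begin{equation}\label{alpha}
(\nabla^1_U\alpha_1)(a,b,c)+R^1(U,a,b,c)=0,\qquad U\in\D_2.
\end{equation}

For $U\in\V^{0,1}$, this says that $\alpha_1$ is holomorphic on each fibre of $\G$. The fibres are compact and connected, so $\alpha_1$ does not depend on $J_2$. By Lemma~\ref{BW}, it is the restriction of a tensor $A_1$. We obtain a smooth $A_1$ by using an $SO(n)$-equivariant right inverse of the restriction map. Then (\ref{alpha}) becomes (\ref{A}) for $Y\in P_2$. As $J_2$ varies, such vectors span $T^{\C}M$. The second condition is handled in the same way.
\end{proof}

\begin{lemma}\label{generate}
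Suppose that $F=F(D^1,D^2)$ satisfies $[F_1,F_2]\subset F$, and let $L=F+[F_1,F_1]+[F_2,F_2]$. Then $L$ is a subbundle of rank $\dim\G$ with $L\cap\overline L=0$. It is isotropic and involutive if and only if, for $r=1,2$ and all $s_j\in\Gamma(F_r)$,
\begin{equation}\label{words}
\la[s_1,s_2],s_3\ra=\la[s_1,s_2],[s_3,s_4]\ra=\la[s_5,[s_1,s_2]],[s_3,s_4]\ra=0.
\end{equation}
For $n=4$, the vanishing of the third expression follows from that of the first two.
\end{lemma}

\begin{proof}
Modulo $F$, the bracket on $F_r$ is tensorial and skew-symmetric. It vanishes if one argument lies in $\V^{0,1}=F_1\cap F_2$. So it defines a surjection $\Lambda^2P_1\oplus\Lambda^2P_2\to L/F$. By Lemma~\ref{brackets}\,$(i)$, the image of $a\wedge b\in\Lambda^2P_r$ pairs with a vertical vector $V$ as $\pm2\phi_r(V)(a,b)$. Hence the surjection is an isomorphism, and the pairing identifies $L/F$ with $(\V^{1,0})^{\ast}$. This gives the rank and shows that $L\cap\overline L=F\cap\overline F$. The latter is zero, because $F$ is an extension of $P_1^+\oplus P_2^-$ by $\V^{0,1}$.

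Conditions (\ref{words}) are clearly necessary. Assume the first two, and let $s_j\in\Gamma(F_1)$, $t_j\in\Gamma(F_2)$. Each statement below also holds with $F_1$ and $F_2$ exchanged. By (\ref{axioms}), $\la[s_1,s_2],t_1\ra=-\la s_2,[s_1,t_1]\ra=0$, so $L\perp F$. Next,
\begin{equation}\label{jac}
[t_1,[s_1,s_2]]=[[t_1,s_1],s_2]+[s_1,[t_1,s_2]]\in\Gamma(L).
\end{equation}
Hence $\la[s_1,s_2],[t_1,t_2]\ra=-\la[t_1,[s_1,s_2]],t_2\ra=0$, and $L$ is maximal isotropic.

For $s\in\Gamma(F_1)$, the $2$-form $\la[s,v],w\ra$ on $L$ vanishes when $v\in F$. By (\ref{jac}), it also vanishes when $v\in[F_2,F_2]$. So it descends to $\Lambda^2P_1$, and its vanishing is the third condition. This is automatic if $n=4$, since $\Lambda^2P_1$ then has rank one. Thus (\ref{words}) gives $[F,L]\subset L$. Finally, $[[u,u'],v]=[u,[u',v]]-[u',[u,v]]$ shows that $[L,L]\subset L$.
\end{proof}

\noindent{\it Notation}. Let $D=D^1$. For $X\in\pi^{\ast}T^{\C}M$, let $X^h$ be the unique lift with $D_{X^h}J_1=0$ and $\nabla^2_{X^h}J_2=0$. We write $X^{\pm}$ for $(X^h)^{\pm}$, $D_X$ for $D_{X^h}$, and $\phi_{ab}$ for the $1$-form $\phi_1^D(\cdot)(a,b)$. Then $\D_1=P_1^h\oplus\V^{0,1}$ and
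\begin{equation}\label{hor}
[X^h,Y^h]=(D_XY-D_YX-T(X,Y))^h-\rho(X,Y).
\end{equation}
Here $\rho(X,Y)$ is vertical, and the definition of curvature shows that $\phi_1^D$ and $\phi_2^{\nabla^2}$ send it to the restrictions of $R^D(X,Y,\cdot,\cdot)$ and $R^2(X,Y,\cdot,\cdot)$. By Lemma~\ref{brackets}\,$(i)$, for $a,b\in\Gamma(P_1)$ the bracket $[a^+,b^+]$ is congruent modulo $F_1$ to
\begin{equation}\label{w}
w(a,b)=2\phi_{ab}-\rho(a,b)-T(a,b)^-+(H-\cyc T)(a,b,\cdot).
\end{equation}

\begin{lemma}\label{compute}
In the setting of Lemma~\ref{generate}, the first condition in (\ref{words}) holds if and only if, for $D=D^r$, the form $\cyc T-H_r$ vanishes on $\epsilon_r$-triples. If $\cyc T=H_r$ for $r=1,2$, the other two conditions are equivalent to the identities
\begin{equation}\tag{B}\label{B}
R^D(a,b,a',b')+R^D(a',b',a,b)+g(X,X')=0,
\end{equation}
\begin{equation}\tag{C}\label{C}
\begin{array}{l}
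(D_cR^D)(a,b,a',b')+g((D_cT)(a,b),X')\\[4pt]
\quad=R^D(c,X,a',b')-R^D(c,X',a,b)+T(c,X,X')-T(c,X',X)
\end{array}
\end{equation}
for $D=D^r$ and all $\epsilon_r$-tuples $a,b,a',b',c$, where $X=T(a,b)$, $X'=T(a',b')$.
\end{lemma}

\begin{proof}
Take $r=1$. By (\ref{w}), $\la w(a,b),c^+\ra=(H-\cyc T)(a,b,c)$ and $w(a,b)\perp\V^{0,1}$, which proves the first claim.

Now let $\cyc T=H$, and put $w=w(a,b)$, $w'=w(a',b')$. Then $\la w,w'\ra$ is $-2$ times the left-hand side of (\ref{B}). Suppose that (\ref{B}) holds for $r=1,2$, so that $L$ is isotropic. By (\ref{jac}) and tensoriality, the last condition in (\ref{words}) reduces to $\la[c^+,w],w'\ra=0$.

We compute at a point where the five sections of $P_1$ have zero horizontal derivatives. Since $\phi_{ab}(c^h)\equiv0$ and
$$
d\phi_{ab}(U,V)=R^D(U,V,a,b)+g(D_Va,D_Ub)-g(D_Ua,D_Vb),
$$
we have $[c^+,\phi_{ab}]=R^D(c,\cdot,a,b)$ at this point. Hence
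$$
\la[c^+,2\phi_{ab}],w'\ra=-2R^D(c,X',a,b).
$$
By Lemma~\ref{brackets}\,$(i)$, $[c^+,\rho(a,b)]=[c^h,\rho(a,b)]^+$. As $d\phi_{a'b'}(c^h,\rho(a,b))=0$ at the point,
$$
\la[c^+,\rho(a,b)],w'\ra=2c^h\big(\phi_{a'b'}(\rho(a,b))\big)=2(D_cR^D)(a,b,a',b').
$$
Finally, Lemma~\ref{brackets}\,$(ii)$, (\ref{hor}) and $H=\cyc T$ give
$$
-[c^+,X^-]=[X^-,c^+]=-\big((D_cT)(a,b)-T(c,X)\big)^-+\rho(c,X)+2T(c,\cdot,X).
$$
The product of this section with $w'$ is
$$
-2g((D_cT)(a,b),X')+2T(c,X,X')+2R^D(c,X,a',b')-2T(c,X',X).
$$
Combining the three terms according to (\ref{w}), we obtain (\ref{C}).
\end{proof}

\section{Integrability conditions for twistorial structures}

\begin{tm}\label{general}
For $r=1,2$, let $D^r=\nabla^r+A_r$ be a metric connection whose torsion has cyclic sum $H_r$.

$(a)$ There is an integrable twistorial structure on $\G_{\epsilon_1\epsilon_2}$ whose $(-i)$-eigenbundle contains $F(D^1,D^2)$ if and only if each $D^r$ satisfies (\ref{A}), (\ref{B}) and (\ref{C}) on $\epsilon_r$-tuples. This structure is then unique. For $n=4$, condition (\ref{C}) can be omitted.

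$(b)$ Every integrable twistorial structure arises in this way. Two pairs give the same structure if and only if their $r$-th members are $\epsilon_r$-equivalent for $r=1,2$.
\end{tm}

\begin{proof}
Let $\J$ be an integrable twistorial structure with $(-i)$-eigenbundle $L$. It preserves $\V$ and $\V^{\perp}$, so $F=L\cap(\V^{\perp})^{\C}$ is an extension of $P_1^+\oplus P_2^-$ by $L\cap\V^{\C}$. Thus the distributions $\D_1=\{U:U^+\in L\}$ and $\D_2=\{U:U^-\in L\}$ satisfy the hypotheses of Lemma~\ref{mixed}. By Lemma~\ref{brackets}\,$(iii)$, we have $[F_1,F_2]\subset F$. Hence $F=F(D^1,D^2)$ for some connections satisfying (\ref{A}). Condition (\ref{A}) depends only on their equivalence classes, because parallel transport preserves $\epsilon_r$-triples.

The bundle $L$ contains the bundle of Lemma~\ref{generate} and has the same rank, so the two coincide. In particular, $F$ determines $\J$. By Lemma~\ref{compute}, the $3$-form $H_r-\cyc T$ vanishes on $\epsilon_r$-triples. Adding one sixth of it to $D^r$ gives an equivalent connection with $\cyc T=H_r$. By the same lemma, every such representative satisfies (\ref{B}) and (\ref{C}).

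Conversely, if the three conditions hold, Lemmas~\ref{mixed}--\ref{compute} yield an involutive maximal isotropic bundle $L\supset F(D^1,D^2)$ with $L\cap\overline L=0$. The corresponding structure is twistorial, since $F(D^1,D^2)$ contains $\V^{0,1}$ and projects onto $P_1^+\oplus P_2^-$.
\end{proof}

\noindent{\bf Remark} 1. The proof shows that an integrable twistorial structure restricts on $\V$ to the standard complex structure. This extends the non-integrability of $\J_2,\J_3,\J_4$ proved in \cite{Dav}.

\subsection{The case of split structures}

Reversing the orientation exchanges $\G_{++}$ with $\G_{--}$ and $\G_{+-}$ with $\G_{-+}$. It is therefore enough to state the results for $\G_{++}$ and $\G_{+-}$.

\begin{tm}\label{split}
Each component of the generalized twistor space carries at most one integrable split structure. It carries one exactly in the following cases.

$I$. Suppose that $\dim M=4$.

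$(a)$ For $\G_{++}$: either $H=0$ and $g$ is anti-self-dual and Einstein, or both $\nabla^1$ and $\nabla^2$ induce flat connections on $\Lambda^2_+TM$.

$(b)$ For $\G_{+-}$: locally $g=fg_0$ and $H=-\ast_{g_0}df$, where $g_0$ has constant curvature and $f$ is a positive $g_0$-harmonic function.

$II$. If $\dim M\geq6$, for any component: $H=0$ and $g$ has constant curvature.
\end{tm}

\begin{proof}
Let the structure given by $(D^1,D^2)$ be split, with distribution $\mathcal H$. Then $\D_r$ contains the $\mathcal H$-lift of $P_r$. For $J_1\in\Z_{\epsilon_1}$ and $a\in P_{J_1}$, choose $J_2\in\Z_{\epsilon_2}$ with $a\in P_{J_2}$. The lift of $a$ at $(J_1,J_2)$ lies in $\D_1\cap\D_2$, so it is annihilated by both $\phi_1^{D^1}$ and $\phi_1^{\nabla^1}$. Thus $A_1(a,\cdot,\cdot)$ vanishes on $P_{J_1}$, and the same argument applies to $A_2$. Hence $D^r$ is $\epsilon_r$-equivalent to $\nabla^r$, which proves uniqueness. Conversely, a structure with $F=F(\nabla^1,\nabla^2)$ is split, with $\mathcal H$ the horizontal distribution of $(\nabla^1,\nabla^2)$.

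The torsion of $\nabla^r$ has cyclic sum $3H_r$. So $\nabla^r$ is equivalent to a connection with $\cyc T=H_r$ if and only if $H$ vanishes on $\epsilon_r$-triples. In that case we may take $D^r=\nabla+\frac16H_r$, and (\ref{A}) reads
\begin{equation}\label{A0}
R^r(Y,a,b,c)=0.
\end{equation}

If $n\geq6$, Lemma~\ref{alg} shows that $H=0$ and that $g$ has constant curvature. Conversely, in that case $T=0$, $\nabla R=0$ and (\ref{A0}) holds, so (\ref{A})--(\ref{C}) are satisfied. This proves $II$.

Let $n=4$. Then $H$ vanishes on $\epsilon$-triples, since $P_J$ has dimension two. The bivectors $b\wedge c$ with $b,c$ an $\epsilon$-pair are exactly the null vectors of $\Lambda^2_{\epsilon}\otimes\C$. Identity (\ref{A0}) says that the $2$-form $R^r(\cdot,\cdot,b,c)$ is a multiple of $b^{\flat}\wedge c^{\flat}$. The null cone is not contained in a finite union of proper subspaces, so (\ref{A0}) is equivalent to
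\begin{equation}\label{lambda}
R^r(\cdot,\cdot,\tau)=\lambda_r\tau^{\flat},\qquad \tau\in\Lambda^2_{\epsilon_r},
\end{equation}
for a real function $\lambda_r$.

Write $H=2\ast\theta$. For a $1$-form $\vartheta$, consider the Weyl connection
$$
\nabla^{\vartheta}_XY=\nabla_XY+\vartheta(X)Y+\vartheta(Y)X-g(X,Y)\vartheta^{\sharp}.
$$
Since $\imath_X\ast\theta=\ast(\theta\wedge X^{\flat})$, the connections $\nabla^1$ and $\nabla^2$ agree on $\Lambda^2_{\epsilon}\subset End(TM)$ with $\nabla^{\epsilon\theta}$ and $\nabla^{-\epsilon\theta}$, respectively. The curvature of $\nabla^{\vartheta}$ has the form \cite{CP}
\begin{equation}\label{weyl}
W(X,Y)+SX\wedge Y+X\wedge SY+d\vartheta(X,Y)Id.
\end{equation}
Here the skew-symmetric part of $S$ is a non-zero multiple of $d\vartheta$, and its traceless symmetric part vanishes exactly when $\nabla^{\vartheta}$ is Einstein--Weyl. These two parts preserve and exchange the bundles $\Lambda^2_{\pm}$, respectively. So (\ref{lambda}) for $\nabla^{\vartheta}$ on $\Lambda^2_{\epsilon}$ means that
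\begin{equation}\label{EW}
W_{\epsilon}=0,\qquad (d\vartheta)_{\epsilon}=0,\qquad \nabla^{\vartheta}\ \text{is Einstein--Weyl}.
\end{equation}

These conditions imply (\ref{B}). Indeed, for $D^r=\nabla+\frac16H_r$, the vector $T(a,b)$ is orthogonal to $a$ and $b$, so it lies in $P_r$ and is null. Also, $D^r$ agrees on $\Lambda^2_{\epsilon_r}$ with $\nabla^{\pm\theta/3}$, so (\ref{weyl}) gives $R^D(a,b,a,b)=W_{\epsilon_r}(a,b,a,b)=0$. It remains to solve (\ref{lambda}).

On $\G_{+-}$ both conditions concern $\nabla^{\theta}$. They say that $W=0$, $d\theta=0$ and $\nabla^{\theta}$ is Einstein--Weyl. Equivalently, locally $\theta=du$ and $g_0=e^{2u}g$ has constant curvature. With $f=e^{-2u}$ we have $H=-\ast_{g_0}df$, and $dH=0$ means that $f$ is harmonic. This proves $I\,(b)$.

On $\G_{++}$, identity (\ref{pair}) gives $\lambda_1=\lambda_2=:\lambda$. Both $\nabla^{\theta}$ and $\nabla^{-\theta}$ have curvature $\lambda\Sigma$ on $\Lambda^2_+$, where $\Sigma(X,Y)$ is the self-dual part of $X\wedge Y$, viewed as an endomorphism. Since $\nabla^{\vartheta}g=-2\vartheta\otimes g$, we have $\nabla^{\vartheta}\Sigma=-2\vartheta\otimes\Sigma$. The second Bianchi identity gives $(d\lambda\mp2\lambda\theta)\wedge\Sigma=0$ for both signs, whence $d\lambda=0$ and $\lambda\theta=0$. If $\lambda=0$, both connections on $\Lambda^2_+$ are flat. If $\lambda\neq0$, then $H=0$, and $g$ is anti-self-dual and Einstein by (\ref{EW}). Conversely, each alternative implies (\ref{lambda}).
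\end{proof}

To compare these structures with $\J_1$, put $k=\dim(P_1\cap P_2)$ and let $\sigma$ be the restriction of $R^2$ to $\Lambda^2P_1\times\Lambda^2P_2$.

\begin{prop}\label{type}
The structure in Theorem~\ref{split} has type $k+m(m-1)-2\,{\rm rank}\,\sigma$.

$(i)$ In case $I\,(b)$, in the second alternative of $I\,(a)$, and for flat $g$ in case $II$, it is the structure $\J_1$ defined by the connections $\nabla^1,\nabla^2$.

$(ii)$ In all remaining cases its type is $k(n-k)$, and no pair of metric connections on $E'$, $E''$ makes $\J_1$ integrable.
\end{prop}

\begin{proof}
Apply (\ref{w}) with $D=\nabla^1$. The terms involving $H$ add up to $-T(a,b)^+$, which lies in $F_1$. So $L$ is spanned by $F$, the sections $2\phi_{ab}-\rho(a,b)$, and their analogs for $P_2$. By (\ref{A0}) and (\ref{pair}), the $(1,0)$-parts of the vectors $\rho$ are given by $\sigma$ and its transpose. This yields the formula for the type, and shows that the structure is $\J_1$ when $\sigma=0$.

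In the cases listed in $(i)$ we have $\sigma=0$; in case $I\,(b)$ this is because $\Lambda^2_+\perp\Lambda^2_-$. In the other cases, $\sigma$ is a non-zero multiple of the pairing induced by $g$. That pairing has rank $\binom{m-k}2$, so the type is $k(n-k)$. The component contains points with $m-k\geq2$, where $\sigma\neq0$. But $\J_1$ is split and has type $k+m(m-1)$ for any connections. By uniqueness, it is not integrable.
\end{proof}

\noindent{\bf Remarks}. 2. Over an anti-self-dual Einstein four-manifold with non-zero scalar curvature, the structure on $\G_{++}$ has complex type along the diagonal $\Z_+$ and symplectic type everywhere else.

3. The arXiv version of \cite[Theorem 2]{Dav} states that constant curvature suffices for the integrability of $\J_1$ on $\G_{+-}$ in all dimensions divisible by four. This is correct for $n=4$. For $n\geq8$ the curvature must be zero, since $\G_{+-}$ then contains pairs with $J_2=-J_1$ on a four-dimensional subspace, and $\sigma\neq0$ at such pairs unless $g$ is flat.

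4. The second alternative in $I\,(a)$, and $I\,(b)$ with $g_0$ flat (the five-brane metrics of \cite{CHS}), are locally generalized hyper-K\"ahler. For twistor spaces of such manifolds, see \cite{Bre,RTW}.

\section{Integrability over compact manifolds}

\begin{prop}\label{hopf}
Let $M$ be a compact four-manifold with $H=2\ast\theta\not\equiv0$. A component of the generalized twistor space carries an integrable split structure if and only if $\theta$ is parallel and $g$ is locally the product of a line, tangent to $\theta^{\sharp}$, and a round $3$-sphere of radius $1/|\theta|$.
\end{prop}

\begin{proof}
By (\ref{EW}), one half of $d\theta$ vanishes, so $d\theta=0$ by Stokes' theorem. Also, one of $\nabla^{\pm\theta}$ is Einstein--Weyl, and $\theta$ is co-closed since $dH=0$. On a compact manifold, these last two facts imply that $\theta^{\sharp}$ is a Killing field \cite{Tod,Gau}. Hence $\theta$ is parallel. The Einstein--Weyl equation then says that $Ric+2\theta\otimes\theta$ is a multiple of $g$. As $Ric(\theta^{\sharp},\cdot)=0$, we get $Ric=2(|\theta|^2g-\theta\otimes\theta)$, as required. Conversely, for such a product both $\nabla^{\pm\theta}$ are flat, so (\ref{EW}) holds for all signs.
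\end{proof}

We now take $H=0$ and drop the splitting assumption. Let $\Pi$ be the orthogonal projection of the complexified bundle $T^{\ast}M\otimes\Lambda^2T^{\ast}M$ whose kernel consists of the tensors vanishing on $\epsilon$-triples. It is parallel, and (\ref{A}) becomes
\begin{equation}\label{APi}
\nabla_X(\Pi A)=-\Pi(\imath_XR).
\end{equation}

\noindent{\it Notation}. Let $n=4$ and $\epsilon=+$. We identify vectors with $1$-forms, and $2$-forms with skew-symmetric endomorphisms by $\Phi(X,Y)=g(\Phi X,Y)$. Let $I_1,I_2,I_3$ be a frame of $\Lambda^2_+$ satisfying the quaternion relations, and set
$$
\Y=\Big\{\sum\xi_l\otimes I_l:\ \sum I_l\xi_l=0\Big\}\subset TM\otimes\Lambda^2_+.
$$
The complement of $\Y$ is spanned by $TM\otimes\Lambda^2_-$ and the tensors $\sum I_l\xi\otimes I_l$, all of which vanish on $+$-triples. Since $\Y^{\C}$ is irreducible, it is the image of $\Pi$, and
$$
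\Pi\Big(\sum\xi_l\otimes I_l\Big)=\sum\Big(\xi_l+\tfrac13I_l\eta\Big)\otimes I_l,\qquad \eta=\sum I_l\xi_l.
$$

We call a $\Lambda^2_+$-valued $2$-form $\Phi=\sum\Phi^l\otimes I_l$ {\it symmetric} if its restriction to $\Lambda^2_+$ is a symmetric endomorphism. We then write $\Phi=\Phi_s+\Phi_w+\Phi_b$ for the scalar and traceless parts of this restriction and the restriction to $\Lambda^2_-$. The $\Lambda^2_+$-valued part $\Omega$ of $R$ is symmetric, with $\Omega_w$ and $\Omega_b$ corresponding to $W_+$ and the traceless Ricci tensor. For $A\in\Y$, put $Q(X,Y)=[A_X,A_Y]$.

\begin{lemma}\label{four}
$(i)$ If $\Phi$ is symmetric, then $\Pi(\imath_X\Phi_s)=0$ and
$$
\Pi(\imath_X\Phi)(Y)-\Pi(\imath_Y\Phi)(X)=\big(2\Phi_w+\tfrac43\Phi_b\big)(X,Y).
$$

$(ii)$ For $A\in\Y$, one can choose the frame $I_l$ and a unit vector $e_0$ so that $A=\sum x_le_l\otimes I_l$, where $e_l=I_le_0$ and $\sum x_l=0$. Moreover, $\cyc A=0$, the form $Q$ is symmetric, $|Q_b|^2=\frac32|Q_w|^2$, and $Q_w\neq0$ if $A\neq0$.

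$(iii)$ For the natural action of $\mathfrak{so}(4)$ on $\Y$, we have $A_X\cdot A=\frac32\Pi(\imath_XQ)$.

$(iv)$ If $A\neq0$, its stabilizer $\mathfrak h\subset\mathfrak{so}(4)$ satisfies $\mathfrak h\cap\Lambda^2_-=0$ and $\dim\mathfrak h\leq1$.
\end{lemma}

\begin{proof}
$(i)$ We have $\Pi(\imath_X\Phi)=\sum(\Phi^l+\frac13I_lC)X\otimes I_l$ with $C=\sum I_j\Phi^j$. For $\Phi=\sum I_l\otimes I_l$ we get $C=-3Id$, and for $\Phi=\Phi_w$ we get $C=0$. For $\Phi=\Phi_b$, the skew-symmetric part of $I_lC$ is $-\Phi^l$. The claim follows.

$(ii)$ Take $e_0$ in the kernel of $A:T_pM\to\Lambda^2_+$. Then $A=\sum x_{jl}e_j\otimes I_l$, and $A\in\Y$ means that $(x_{jl})$ is symmetric and traceless. Rotate the frame to make this matrix diagonal. Then $\cyc A=(\sum x_l)\,e_1\wedge e_2\wedge e_3=0$ and
$$
Q=2(y_1\,e_2\wedge e_3\otimes I_1+y_2\,e_3\wedge e_1\otimes I_2+y_3\,e_1\wedge e_2\otimes I_3),
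$$
where $y_1=x_2x_3$, $y_2=x_3x_1$, $y_3=x_1x_2$. So both $Q_s+Q_w$ and $Q_b$ have the matrix ${\rm diag}(y_l)$ in suitable bases. From $\sum x_l=0$ we get $\sum y_l^2=(\sum y_l)^2=\frac14(\sum x_l^2)^2$. Hence $|Q_s|^2=\frac13|Q_b|^2$, and the remaining claims follow.

$(iii)$ Both sides vanish for $X=e_0$. For $X=e_1$, both equal
$$
x_1\{-x_1\,e_0\otimes I_1+(x_2-2x_3)\,e_3\otimes I_2+(2x_2-x_3)\,e_2\otimes I_3\}.
$$
The other cases follow by cyclic permutation.

$(iv)$ A non-zero element of $\Lambda^2_-$ is invertible and commutes with $\Lambda^2_+$, so it does not annihilate $A$. Thus $\mathfrak h$ embeds into the stabilizer of $Q_w\neq0$ in $\Lambda^2_+\cong\mathfrak{so}(3)$, which has dimension at most one.
\end{proof}

\begin{tm}\label{compact}
Let $M$ be compact and $H=0$.

$I$. Suppose that $\dim M=4$.

$(a)$ The space $\G_{++}$ admits an integrable twistorial structure if and only if $g$ is anti-self-dual and Einstein.

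$(b)$ The space $\G_{+-}$ admits one if and only if $g$ has constant curvature.

$II$. If $\dim M\geq6$ and $W$ is divergence-free, a component admits one if and only if $g$ has constant curvature.

In all these cases the structure is unique unless $g$ is flat.
\end{tm}

\begin{proof}
Existence follows from Theorem~\ref{split}. For $I$, it suffices to show that $g$ is anti-self-dual and Einstein whenever an integrable twistorial structure exists and some $\epsilon_r$ equals $+$. Part $(b)$ then follows by reversing the orientation. By Theorem~\ref{general} and Lemma~\ref{four}\,$(ii)$, there is a connection $D=\nabla+A$ with $A\in\Gamma(\Y^{\C})$ satisfying (\ref{B}) and
\begin{equation}\label{AOm}
\nabla_XA=-\Pi(\imath_X\Omega).
\end{equation}

\smallskip

{\it Step 1: the case of non-real $A$.} By (\ref{AOm}), ${\rm Im}\,A$ is parallel. Suppose it is non-zero. The associated tensor $Q_w$ is then non-zero and parallel, and it has a simple eigenvalue. So there is a parallel complex structure $I_1\in\Lambda^2_+$, defined up to sign. The metric is locally K\"ahler, and $\Omega=\Omega^1\otimes I_1$, where $\Omega^1$ is a non-zero multiple of the Ricci form.

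Write ${\rm Re}\,A=\sum\xi_l\otimes I_l$. Then (\ref{AOm}) gives $\nabla_X\xi_1=-\frac23\Omega^1X$. The vector field $I_1\xi_1$ is globally defined, and its covariant derivative is a non-zero constant multiple of $Ric$. Thus $g$ is a compact steady Ricci soliton, hence Ricci flat \cite{Iv}. So $\Omega=0$ and we are done. From now on $A$ is real.

\smallskip

{\it Step 2: $A$ is $D$-parallel.} By (\ref{AOm}) and Lemma~\ref{four}\,$(i)$,
\begin{equation}\label{dA}
d^{\nabla}A=-2\Omega_w-\tfrac43\Omega_b.
\end{equation}
Let $a,b$ be a $+$-pair. Anticommutators of elements of $\Lambda^2_+$ are scalar, so $A_ab$ and $A_ba$ are null, and
$$
g(T(a,b),T(a,b))=-2g(A_ab,A_ba)=g(Q(a,b)a,b).
$$
Since $R^D=R+d^{\nabla}A+Q$, identity (\ref{B}) reads $2(-\Omega_w+Q_w)+Q_w=0$, that is,
\begin{equation}\label{B4}
\Omega_w=\tfrac32Q_w.
\end{equation}

The $4$-forms $\sum(d^{\nabla}A)^l\wedge\Omega^l$ and $\sum(d^{\nabla}A)^l\wedge Q^l$ are exact. For the first this follows from the Bianchi identity. The second equals $\frac13d(\sum A^l\wedge Q^l)$, where $A=\sum A^l\otimes I_l$. Integrating them and using (\ref{dA}) and Lemma~\ref{four}\,$(ii)$, we obtain the $L^2$-identities
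$$
\|\Omega_b\|^2=\tfrac32\|\Omega_w\|^2,\qquad (\Omega_b,Q_b)=\tfrac32(\Omega_w,Q_w),\qquad \|Q_b\|^2=\tfrac32\|Q_w\|^2.
$$
Therefore
$$
\|\Omega_b-\tfrac32Q_b\|^2=\tfrac32\|\Omega_w-\tfrac32Q_w\|^2=0.
$$
So $\Omega-\frac32Q$ has only a scalar part. By (\ref{AOm}) and Lemma~\ref{four}\,$(i)$, $(iii)$, we get $\nabla_XA=-A_X\cdot A$, which means $DA=0$. If $A=0$, then $\Omega_w=\Omega_b=0$, as required.

\smallskip

{\it Step 3: $A\neq0$ is impossible.} Suppose $A\neq0$. The curvature $R^D$ takes values in $\mathfrak h$, which has dimension at most one. Its $\Lambda^2_-$-valued part is that of $R$, and this part restricts on $\Lambda^2_+$ to the transpose of $\Omega_b=\frac32Q_b$. So $Q_b$ has rank at most one, and some $x_l$ vanishes. We may assume that $x_1=0$ and $x_2=-x_3=x$, a non-zero constant. Then $\mathfrak h$ is spanned by the endomorphism $N$ with
$$
Ne_0=4e_1,\qquad Ne_1=-4e_0,\qquad Ne_2=-2e_3,\qquad Ne_3=2e_2.
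$$
The torsion of $D$ is parallel, and its non-zero components are
\begin{equation}\label{TF}
T(e_0,e_2)=-xe_2,\quad T(e_0,e_3)=T(e_1,e_2)=xe_3,\quad T(e_1,e_3)=xe_2.
\end{equation}
Write $R^D=\omega\otimes N$. The first Bianchi identity $\cyc R^D(X,Y)Z=\cyc T(T(X,Y),Z)$, applied to triples of basis vectors, gives $\omega=x^2e_0\wedge e_1$. So $R^D$ is determined by $A$ and is also $D$-parallel.

By the Ambrose--Singer theorem \cite{AS}, the universal cover of $M$ is homogeneous. Its transitive Lie algebra is $\R N\oplus T_pM$, with $[N,X]=NX$ and $[X,Y]=-T(X,Y)-R^D(X,Y)$. Here $e_2,e_3$ span an abelian ideal. The vectors $N,e_0,e_1$ span a subalgebra, and they act on the ideal by the matrices
$$
\begin{pmatrix}0&2\\-2&0\end{pmatrix},\qquad \begin{pmatrix}x&0\\0&-x\end{pmatrix},\qquad \begin{pmatrix}0&-x\\-x&0\end{pmatrix}.
$$
Thus the universal cover is the geometry $\mathbb F^4=(\R^2\rtimes SL(2,\R))/SO(2)$. No compact manifold is modelled on $\mathbb F^4$; see \cite{Wall} or \cite[Chapter 7]{Hil}. This contradiction proves $I$.

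\smallskip

In case $II$, the Cotton tensor vanishes. So every term of the divergence of $R$ contains a factor $g$, and the divergence vanishes on $\epsilon$-triples. By (\ref{APi}), $\nabla^{\ast}\nabla(\Pi A)=0$, hence $\Pi A$ is parallel. Then $\Pi(\imath_XR)=0$, and Lemma~\ref{alg}\,$(ii)$ applies.

For uniqueness, note that two solutions $\Pi A$ of (\ref{APi}) differ by a parallel tensor. Let $n=4$ and $\epsilon=+$, and suppose that this tensor is non-zero. By Lemma~\ref{four}\,$(iv)$, the curvature endomorphisms span a space of dimension at most one that meets $\Lambda^2_-$ trivially. For an anti-self-dual Einstein metric, this span contains $\Lambda^2_+$ if the scalar curvature is non-zero, and lies in $\Lambda^2_-$ otherwise. So $g$ is flat. The case $\epsilon=-$ is symmetric. For $n\geq6$ and non-zero constant curvature, the holonomy group contains $-Id$, so there is no non-zero parallel $3$-tensor.
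\end{proof}

\section{Examples of non-split structures}

\begin{prop}\label{F4}
There are complete non-Einstein four-manifolds of finite volume for which $\G_{++}$, with $H=0$, admits an integrable twistorial structure.
\end{prop}

\begin{proof}
Take $\mathbb F^4$ with the metric and reductive decomposition found in Step 3 above. Its canonical connection $D$ has torsion (\ref{TF}). So $D=\nabla+A$ with $A=x(e_2\otimes I_2-e_3\otimes I_3)$, and $DA=0$. By Lemma~\ref{four}, $\nabla_XA=-\frac32\Pi(\imath_XQ)$ and $d^{\nabla}A=-3Q_w-2Q_b$.

Here $Q=-2x^2e_2\wedge e_3\otimes I_1$. The $\Lambda^2_+$-valued part of $R^D$ is therefore
$$
x^2e_0\wedge e_1\otimes I_1=-\tfrac12(Q_s+Q_w-Q_b).
$$
Subtracting $d^{\nabla}A+Q$, we find $\Omega=\frac32(-Q_s+Q_w+Q_b)$. Thus (\ref{AOm}) and (\ref{B4}) hold, and $\Omega_b\neq0$. By Theorem~\ref{general}, the pair $(D,D)$ defines an integrable structure. All the data descend to the finite-volume quotients by $\mathbb Z^2\rtimes\Gamma$, where $\Gamma\subset SL(2,\mathbb Z)$ is torsion-free and of finite index.
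\end{proof}

The next construction uses the deformation of Lunin and Maldacena \cite{LM}. Its compatibility with the bracket is an instance of T-duality as treated in \cite{CG}.

\begin{prop}\label{sphere}
For every even $n\geq4$, the sphere $S^n$ carries generalized metrics with $d\Theta\neq0$ for which all four components of the generalized twistor space admit integrable twistorial structures.
\end{prop}

\begin{proof}
Let $g$ be the round metric, $H=0$, and let $\J$ be the structure of Theorem~\ref{split} on any component. Let $(r_j,\varphi_j)$, $j=1,2$, be polar coordinates in two orthogonal planes of $\R^{n+1}$, and put $K_j=\partial/\partial\varphi_j$. For $t\neq0$, the map
$$
\beta(X+\xi)=X+\xi+t\big(\xi(K_1)K_2-\xi(K_2)K_1\big)
$$
is orthogonal, so $\beta E'$ is a generalized metric. Inverting a $2\times2$ matrix, we find that its $2$-form is
$$
\Theta=-\frac{t\,r_1^2r_2^2}{1+t^2r_1^2r_2^2}\,d\varphi_1\wedge d\varphi_2,
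$$
which is not closed. Conjugation by $\beta$ identifies the generalized twistor spaces of $E'$ and $\beta E'$.

The natural lifts $\widetilde K_j$ of $K_j$ to $\G$ commute, and they preserve $\J$ by uniqueness. Define $\widetilde\beta$ on $T\G\oplus T^{\ast}\G$ by the same formula with $\widetilde K_j$ in place of $K_j$. It is the identity on $\V$ and induces $\beta$ on $\V^{\perp}/\V$. Hence $\widetilde\beta\J\widetilde\beta^{-1}$ is twistorial for $\beta E'$.

It suffices to check integrability on the dense set where $\widetilde K_1,\widetilde K_2$ are independent. There we may choose local coordinates with $\widetilde K_j=\partial/\partial x^j$, and $L$ is spanned by sections independent of $x^1,x^2$. If $\partial_u$ denotes coordinate differentiation along the vector part of $u$, then
$$
\la[u,v],w\ra=\la\partial_uv,w\ra-\la\partial_vu,w\ra+\la\partial_wu,v\ra.
$$
The map $\widetilde\beta$ is orthogonal, has constant coefficients, and changes vector parts only by multiples of $\widetilde K_1,\widetilde K_2$. So it preserves this expression on such sections, and $\widetilde\beta L$ is involutive.
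\end{proof}

By Theorem~\ref{split} and Proposition~\ref{hopf}, none of the structures in this section is split. Thus neither compactness nor the condition $H=0$ can be removed from Theorem~\ref{compact}\,$I\,(a)$.

\end{document}
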